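\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cent}{\operatorname{Cent}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\newtheorem*{theoremB}{Theorem~\ref{thm:transparent} and Corollary~\ref{cor:fact}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{All $R$-Matrices for Small Quantum Groups\\ and Pointed Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

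\begin{document}
\maketitle

\begin{abstract}
Lentner and Ohrmann studied the $R$-matrices of small quantum groups that follow an ansatz of Lusztig, and asked which of them are factorizable. We remove both the ansatz and the restriction to quantum groups. We classify all $R$-matrices on all finite-dimensional pointed complex Hopf algebras, with an arbitrary group of grouplike elements. For each of them we determine the transparent objects and the ribbon elements. For the small quantum groups $u_q(\g,\Lambda,\Lambda')$ we obtain closed formulas for the number of all $R$-matrices and of the factorizable ones. Every $R$-matrix is given by Lusztig's ansatz or is the reverse of one that is, with two exceptions for $\mathfrak{sl}_2$ at a fourth root of unity. This answers a question of Lentner and Nett.
\end{abstract}

\section{Introduction}

An $R$-matrix of a finite-dimensional Hopf algebra is the same as a braiding on its category of representations. If the $R$-matrix is factorizable and admits a ribbon element, then this category is a modular tensor category, in general not a semisimple one. The basic examples are the small quantum groups $u_q(\g,\Lambda,\Lambda')$. Here $q$ is a primitive $\ell$-th root of unity, $\Lambda$ lies between the root lattice $\Lambda_R$ and the weight lattice $\Lambda_W$, and the Cartan part is the group ring of $\Lambda/\Lambda'$.

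Lusztig's ansatz \cite{Lus93} looks for $R$-matrices $R_0\bar\Theta$, with $\bar\Theta$ fixed and $R_0$ in the Cartan part. The resulting equations for $R_0$ are due to M\"uller \cite{Mue98}. They were solved type by type by Lentner and Nett \cite{LN15} and by Lentner and Ohrmann \cite{LO17}, and the latter paper treats factorizability, transparent objects and ribbon elements. These papers leave two questions open: whether there are further $R$-matrices \cite[Introduction]{LN15}, and what happens for other Nichols algebras \cite[Question~7.2]{LO17}.

The aim of this article is to answer both, by classifying all quasitriangular finite-dimensional pointed Hopf algebras over $\C$. We make no assumption on the group, on the generators, or on the shape of the $R$-matrix.

Several parts of this picture are known. The closest result is due to Masuoka \cite{Mas09}, who described the \emph{minimal} quasitriangular pointed Hopf algebras generated by skew-primitive elements as quotients of generalized doubles. Minimal means that the legs of $R$ generate the algebra, and it forces the group to be abelian. For the triangular case see \cite{Gel99,AEG01}, and for quantum groups of type $A$ see \cite{GW98}. Continuous families of $R$-matrices on quantum exterior algebras were found in \cite{PVO99,Nen04}, and Bontea and Nikshych \cite{BN17} classified the dual notion, coquasitriangular pointed Hopf algebras. The existence part of our theorem is a variant of Majid's double bosonization \cite{Maj99}, for which Laugwitz and Walton \cite{LW20} gave sufficient conditions for modularity. The modular categories of \cite{GLO18,Neg23} come from quasi-Hopf algebras and are not covered here.

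What we add is the passage from the legs of $R$ to the whole Hopf algebra. It gives the non-minimal case, non-abelian groups, and the complete list of $R$-matrices on a fixed algebra. The methods and results are as follows.

Section~\ref{sec:prelim} fixes notation and states the results we quote.

In Section~\ref{sec:exist} we show that every $R$-matrix has a canonical term of degree zero, which is an $R$-matrix $r$ of the group ring. The term $r$ sorts the skew-primitive elements into positive, negative and odd transparent ones, and this leads to the following data. A \emph{quasitriangular datum} $(G,r,V,W,\omega)$ consists of a finite group $G$, an $R$-matrix $r$ of $\C[G]$, and, in the braided category of $G$-modules defined by $r$,
\begin{itemize}\itemsep=0pt
\item a module $V$ without non-zero transparent submodules, whose Nichols algebra $\B(V)$ is finite-dimensional,
\item a transparent odd module $W$ and an arbitrary invariant tensor $\omega\in(W\otimes W)^G$.
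\end{itemize}
We attach to it a Hopf algebra $u(G,r,V,W)\cong\B(V^*)\otimes\B(W)\otimes\C[G]\otimes\B(V)$ with an $R$-matrix depending on $\omega$.

\begin{theoremA}
This construction is a bijection between isomorphism classes of quasitriangular data and of finite-dimensional quasitriangular pointed Hopf algebras. On a fixed pointed Hopf algebra, $R$ is determined by $(r,\omega)$. The possible $r$ are characterized by Definition~{\rm\ref{def:adapted}}, and $\omega$ is free.
\end{theoremA}

In Section~\ref{sec:explicit} we make this explicit for quantum groups built on any diagonal Nichols algebra, and then for every simple $\g$.

In Section~\ref{sec:fact} we compute the transparent objects. Let $M\subseteq G$ be the subgroup determined by $r_{21}r$, and let $W_\omega\subseteq W$ be spanned by the legs of $\omega-\omega_{21}$.

\begin{theoremB}
The transparent modules are exactly the modules over the quotient $\B(W/W_\omega)\#\C[G/M]$. In particular, $R$ is factorizable if and only if $r$ is.
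\end{theoremB}

In Section~\ref{sec:ribbon} we determine all ribbon elements.

The table below summarizes the outcome for $u_q(\g,\Lambda,\Lambda')$, with $\g$ simple and $\ord(q^2)>(\alpha,\alpha)/2$ for all roots $\alpha$ as in \cite{LN15}. The sublattice $\Lambda'\subseteq\Cent_\Lambda(\Lambda_R)$ is arbitrary of finite index. We write
\begin{gather*}
\Lambda_0:=\Cent_{\Lambda_R}(\Lambda),\qquad Z:=\Cent_\Lambda(\Lambda_R)/\Lambda'.
\end{gather*}
Let $\mathcal P$ be the set of primes that divide $|Z|$ but not $[\Lambda:\Lambda_R+\Cent_\Lambda(\Lambda_R)]$, and put
\begin{gather}\label{eq:phi}
\phi:=\begin{cases}|Z|\prod_{p\in\mathcal P}(1-1/p)&\text{if $|\Lambda/\Lambda'|$ is odd and $\Lambda'\cap\Lambda_R=\Lambda_0$,}\\ 0&\text{otherwise.}\end{cases}
\end{gather}

\begin{center}\small
\begin{tabular}{l||c|c|c}
case & all $R$-matrices & factorizable & ribbon elements per $R$\\ \hline\hline
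$\Lambda_0\not\subseteq\Lambda'$ & $0$ & $0$ & --\\ \hline
$A_1$, $\ell=4$, $\Lambda=\Lambda_R$, $\Lambda'=2\Lambda_R$ & family $\C^4$ & $0$ & $1$\\
$A_1$, $\ell=4$, $\Lambda=\Lambda_W$, $\Lambda'=2\Lambda_R$ & family $\C^2$ & $0$ & $1$\\ \hline
$D_{2n}$, $\ell$ odd, $\Lambda=\Lambda_W$, $\Lambda'=\ell\Lambda_R$ & $32$ & $16$ & $4$\\
$D_{2n}$, $\ell$ even, $\Lambda=\Lambda_W$, $\Lambda'=\ell\Lambda_R$ & $32$ & $0$ & $4$\\ \hline
all other cases & $2|Z|$ & $2\phi$ & $\gcd(2,|Z|)$
\end{tabular}
\end{center}

In the last three rows, half of the $R$-matrices follow Lusztig's ansatz and the others are their reverses $R_{21}^{-1}$. For $D_{2n}$ and odd $\ell$, two factorizable solutions of the ansatz are missing from \cite{LO17}, see Remark~\ref{rem:D}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Modules and Hopf algebras are finite-dimensional, except for tensor algebras and, a priori, Nichols algebras. We write $\hat G$ for the character group of an abelian group $G$.

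\subsection{Nichols algebras and pointed Hopf algebras}

A Yetter--Drinfeld module over a finite group $G$ is a $G$-module $U=\bigoplus_{g}U_g$ with $h\cdot U_g=U_{hgh^{-1}}$. For homogeneous $x$ of degree $g_x$ we put $c(x\otimes y)=g_x\cdot y\otimes x$ and $[x,y]_c=xy-(g_x\cdot y)x$. In the bosonization $\B(U)\#\C[G]$ of the Nichols algebra we have $\Delta(x)=x\otimes1+g_x\otimes x$. We use the following standard facts \cite{HS20}.
\begin{enumerate}\itemsep=0pt
\item[(N1)] A graded Hopf algebra with degree zero part $\C[G]$ is of the form $\B(U)\#\C[G]$ if and only if both it and its graded dual are generated in degrees $0$ and $1$.
\item[(N2)] A submodule of $U$ generates its own Nichols algebra inside $\B(U)$. If the double braiding of $U$ and $U'$ is trivial, then $\B(U\oplus U')\cong\B(U)\otimes\B(U')$ with the relations $[U,U']_c=0$.
\item[(N3)] Inverting the braiding does not change $\dim\B(U)$. If this dimension is finite, then the top degree is one-dimensional and no $x\neq0$ satisfies $c(x\otimes x)=x\otimes x$.
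\end{enumerate}

Let $H$ be pointed with group $G=G(H)$, which acts on $H$ by conjugation. Put
\begin{gather*}
P_g:=\{x\in H\mid\Delta(x)=x\otimes1+g\otimes x\},\qquad Y_g:=(1-\Ad g)P_g,\qquad Y=Y(H):=\bigoplus_gY_g.
\end{gather*}
By (N3) we have $P_g=\C(1-g)\oplus Y_g$. Thus $Y$ is a canonical copy inside $H$ of the infinitesimal braiding. The first term of the coradical filtration is $\C[G]\oplus(Y\otimes\C[G])$, and $\operatorname{gr}H$ contains $\B(Y)\#\C[G]$. In particular $\dim H\geq|G|\dim\B(Y)$. For a Hopf subalgebra $A$ we have $Y(A)=Y\cap A$.

We need two deeper results.

\begin{Theorem}[Angiono \cite{Ang13}]\label{thm:ang}
A finite-dimensional pointed Hopf algebra with abelian group of grouplike elements is generated by grouplike and skew-primitive elements.
\end{Theorem}

\begin{Theorem}[Heckenberger \cite{Hec06}, Cartan type of rank two]\label{thm:hec}
Let $U$ have a basis $x_1,x_2$ with $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$, where the $q_{ii}\neq1$ are roots of unity. Suppose $q_{12}q_{21}=q_{11}^{a_{12}}=q_{22}^{a_{21}}$ with integers $-\ord(q_{ii})<a_{ij}\leq0$. If $\dim\B(U)<\infty$, then $a_{12}a_{21}\leq3$.
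\end{Theorem}

\subsection{$R$-matrices}

An $R$-matrix of $H$ is an invertible $R\in H\otimes H$ with
\begin{gather*}
R\Delta(h)=\Delta^{\rm op}(h)R,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\end{gather*}
Its \emph{reverse} $R_{21}^{-1}$ is again an $R$-matrix. By Radford \cite{Rad93}, the spans $A$ and $B$ of the left and right legs of $R$ are Hopf subalgebras, and $\varphi\mapsto(\varphi\otimes\id)R$ is a Hopf algebra isomorphism $A^{*\rm cop}\to B$.

Now let $r$ be an $R$-matrix of a group ring $\C[G]$, cf.\ \cite{Dav97}. Its legs span the group rings of two normal abelian subgroups, which are $G$-equivariantly dual to each other. Each of them acts trivially on itself, hence on the other. So they generate a normal abelian subgroup $N$, the \emph{support} of $r$. The element $r$ is given by the $G$-invariant bicharacter $b(\chi,\psi):=(\chi\otimes\psi)(r)$ on $\hat N$. We define $G$-equivariant homomorphisms $r_+,r_-,m\colon\hat N\to N$ by
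\begin{gather*}
\psi(r_+(\chi))=b(\chi,\psi),\qquad\psi(r_-(\chi))=b(\psi,\chi)^{-1},\qquad m(\chi)=r_+(\chi)r_-(\chi)^{-1}.
\end{gather*}
Then $(\id\otimes\chi)(r_{21}r)=m(\chi)$. We put $M:=m(\hat N)$. If $G$ is abelian, we may use $\hat G$ in place of $\hat N$, and the $R$-matrices of $\C[G]$ correspond to all bicharacters on $\hat G$.

\emph{Weights} always refer to the action of $N$. If $a,a'$ have weights $\chi,\chi'$ under conjugation, then
\begin{gather}\label{eq:conj}
r(a\otimes a')r^{-1}=b(\chi,\chi')\;a\,r_-(\chi')^{-1}\otimes a'\,r_+(\chi).
\end{gather}
A homogeneous vector $x$ of weight $\chi_x$ in a Yetter--Drinfeld module has \emph{type $\pm$} if $g_x=r_\pm(\chi_x)$. It may have both types. By definition of $r_\pm$,
\begin{gather}\label{eq:opposite}
\chi_y(g_x)\chi_x(g_y)=1\qquad\text{if $x$ has type $-$ and $y$ has type $+$.}
\end{gather}

\subsection{Small quantum groups}\label{sec:uq}

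Let $\g$ be simple, with simple roots $\alpha_i$ and $d_\alpha=(\alpha,\alpha)/2\in\{1,2,3\}$. Let $q=e^{2\pi i/\ell}$ and assume $\ord(q^2)>d_\alpha$ for all roots $\alpha$. For lattices $\Lambda_1,\Lambda_2$ put $\Cent_{\Lambda_1}(\Lambda_2)=\{\nu\in\Lambda_1\mid(\nu,\Lambda_2)\subseteq\ell\Z\}$. Choose $\Lambda_R\subseteq\Lambda\subseteq\Lambda_W$ and $\Lambda'\subseteq\Cent_\Lambda(\Lambda_R)$ of finite index.

The Hopf algebra $u_q(\g,\Lambda,\Lambda')=u^-\otimes\C[G]\otimes u^+$ has the group $G=\{K_\mu\}\cong\Lambda/\Lambda'$ and the usual generators $E_i$, $F_i$. We use Lusztig's coproduct
\begin{gather*}
\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_{\alpha_i}^{-1}+1\otimes F_i.
\end{gather*}
Define $\chi_\alpha\in\hat G$ by $\chi_\alpha(K_\mu)=q^{(\alpha,\mu)}$ for $\alpha\in\Lambda_R$. The elements
\begin{gather*}
y_i:=E_i,\qquad x_i:=q_i^{-2}\big(q_i-q_i^{-1}\big)F_iK_{\alpha_i},\qquad q_i=q^{d_{\alpha_i}},
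\end{gather*}
have degree $K_{\alpha_i}$ and weights $\chi_{\alpha_i}$, $\chi_{\alpha_i}^{-1}$, and they satisfy $[x_i,y_j]_c=\delta_{ij}(1-K_{\alpha_i}^2)$. Each of the two families generates its Nichols algebra \cite{Mue98,Len14}. Comparing dimensions, they form a basis of $Y$. The top degree of $u^+$ is $\nu_0=\sum_{\alpha>0}(\ell_\alpha-1)\alpha$, where $\ell_\alpha=\ord(q^{2d_\alpha})$.

The few smaller orders of $q$ \cite{Len14} also give pointed Hopf algebras. The general theorems apply to them, but we do not tabulate them.

\section{Conditions for the existence of $R$-matrices}\label{sec:exist}

Throughout this section $H$ is a pointed Hopf algebra with group $G$ and $Y=Y(H)$.

\subsection{The terms of degree zero and one}

We start with the legs of $R$. This approach goes back to \cite{Gel99,Mas09}, and we include the short argument.

\begin{Lemma}\label{lm:graded}
Suppose that $A$ and $A^*$ are both pointed. Then $A=\B(Y(A))\#\C[G(A)]$, the same holds for $A^*$, and the two gradings are dual to each other.
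\end{Lemma}

\begin{proof}
All simple $A$-modules are one-dimensional. A grouplike element on which all characters of $A$ take the value $1$ is therefore unipotent of finite order, hence trivial. So $G(A)$ is abelian, and likewise $G(A^*)$. By Theorem~\ref{thm:ang}, $A$ is a quotient of $T(Y(A))\#\C[G(A)]$, and similarly for $A^*$. Pull the evaluation pairing back to these two graded Hopf algebras.

Characters of $A$ vanish on $Y(A)_g=(1-\Ad g)P_g$. So $G(A^*)$ is orthogonal to $Y(A)$, and by symmetry $G(A)$ is orthogonal to $Y(A^*)$. Pair an element $a$ of degree $n$ with $\varphi_1\cdots\varphi_k\gamma$, where $\varphi_j\in Y(A^*)$, $\gamma\in G(A^*)$ and $k>n$. In every term of the iterated coproduct of $a$, some $\varphi_j$ meets a factor of degree zero, so the result is $0$. By symmetry, any two components of different degrees are orthogonal. Hence the radicals of the pairing are graded. Thus $A$ and $A^*$ are dual graded Hopf algebras generated in degrees $0$ and $1$, and (N1) applies.
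\end{proof}

Let $R$ be an $R$-matrix of $H$. The Hopf subalgebras $A$ and $B\cong A^{*\rm cop}$ are pointed, so Lemma~\ref{lm:graded} gives a canonical decomposition
\begin{gather*}
R=\sum_{n\geq0}R_n,\qquad R_n\in A(n)\otimes B(n),
\end{gather*}
in which the legs of $R_n$ span $A(n)$ and $B(n)$.

Since $R$ commutes with $g\otimes g$, conjugation by $G$ preserves $A$, $B$ and their gradings, and it fixes each $R_n$. It follows that $r:=R_0$ is an $R$-matrix of $\C[G]$, with support $N=G(A)G(B)$. It also follows that
\begin{gather*}
\tilde A:=A\,\C[G]\cong\B(Y(A))\#\C[G],\qquad\tilde B:=B\,\C[G]\cong\B(Y(B))\#\C[G]
\end{gather*}
are graded Hopf subalgebras of $H$. Indeed, the obvious surjections from the right hand sides are injective on the first term of the coradical filtration, hence injective.

\begin{Lemma}\label{lm:R1}
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There are bases $x_i$ of $Y(A)$ and $y_i$ of $Y(B)$, where $x_i$ has type $-$ and weight $\chi_i^{-1}$, and $y_i$ has type $+$ and weight $\chi_i$, such that
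\begin{gather*}
R_1=\theta r,\qquad\theta=\sum_ix_i\otimes y_ig_i^{-1},\qquad g_i:=r_+(\chi_i).
\end{gather*}
The tensor $\Omega:=\sum_ix_i\otimes y_i$ is $G$-invariant.
\item[$(b)$] $R$ is determined by $r$ and $\Omega$.
\item[$(c)$] If $R\in H'\otimes H''$ for Hopf subalgebras $H'=\B(Y')\#\C[G]$ and $H''=\B(Y'')\#\C[G]$, then the $R_n$ are the homogeneous components of $R$ for the gradings of $H'$ and $H''$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The element $\theta:=R_1r^{-1}$ is $G$-invariant. Write it as $\sum x_i\otimes a_i$ with linearly independent $x_i$ of weights $\chi_i^{-1}$ and linearly independent $a_i$ of weights $\chi_i$. In degree one, the coproduct axioms for $R$ read
\begin{gather*}
(\Delta\otimes\id)\theta=\theta_{13}+r_{13}\theta_{23}r_{13}^{-1},\qquad(\id\otimes\Delta)\theta=\theta_{13}+r_{13}\theta_{12}r_{13}^{-1}.
\end{gather*}
By \eqref{eq:conj} this means
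\begin{gather*}
\Delta(x_i)=x_i\otimes1+r_-(\chi_i)^{-1}\otimes x_i,\qquad\Delta(a_i)=1\otimes a_i+a_i\otimes r_+(\chi_i)^{-1}.
\end{gather*}
So $x_i$ and $y_i:=a_ig_i$ are skew-primitive of the stated types. They have degree one, hence lie in $Y(A)$ and $Y(B)$. They span these spaces because the legs of $R_1$ span $A(1)$ and $B(1)$. The map $y\mapsto yg_y^{-1}$ is $G$-equivariant, so $\Omega$ is invariant.

(b) The pair $(r,\Omega)$ determines $R_0$ and $R_1$, whose left legs generate $A$. It also determines the algebra map $A^*\to H$, $\varphi\mapsto(\varphi\otimes\id)R$, in degrees $0$ and $1$, and these generate $A^*$.

(c) We have $G(A)\subseteq H'(0)$ and $Y(A)\subseteq Y\cap H'=Y'$. So the inclusion $A\subseteq H'$ is graded, and likewise $B\subseteq H''$.
\end{proof}

\subsection{Conditions on the term of degree zero}

For an $R$-matrix $r$ of $\C[G]$, let $Y^+$, $Y^-$, $Y^0$ be the spans of the homogeneous weight vectors in $Y$ of type $+$ only, of type $-$ only, and of both types. They are Yetter--Drinfeld submodules.

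\begin{Definition}\label{def:adapted}
We call $r$ \emph{adapted} to $H$ if the following conditions hold:
\begin{enumerate}\itemsep=0pt
\item[1)] $Y=Y^-\oplus Y^0\oplus Y^+$,
\item[2)] each of $Y^-$ and $Y^+$ generates its Nichols algebra inside $H$,
\item[3)] there is a $G$-invariant perfect pairing $Y^-\times Y^+\to\C$ such that $[x,y]_c=\langle x,y\rangle(1-g_xg_y)$ for all homogeneous $x\in Y^-$, $y\in Y^+$.
\end{enumerate}
\end{Definition}

The pairing is unique. Indeed, it vanishes on weight vectors unless their weights are inverse, and in that case $g_xg_y=m(\chi_y)\neq1$. We denote its canonical element by $\Omega_r\in Y^-\otimes Y^+$.

\begin{Theorem}\label{thm:necessary}
For every $R$-matrix $R$ of $H$, the term $r=R_0$ is adapted, and $\Omega=\Omega_r+\omega$ with $\omega\in(Y^0\otimes Y^0)^G$. Moreover, in the notation of Lemma~{\rm\ref{lm:R1}},
\begin{gather}\label{eq:link}
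[x_i,y_j]_c=\delta_{ij}\big(1-m(\chi_j)\big)\qquad\text{for all }i,j.
\end{gather}
\end{Theorem}

\begin{proof}
Let $z\in Y_g$, for any $g\in G$. The equation $R\Delta(z)=\Delta^{\rm op}(z)R$ says $\sum_nL_n=\sum_nL'_n$, where
\begin{gather*}
L_n:=R_n(z\otimes1)-(z\otimes g)R_n\in H\otimes\tilde B(n),\\
L'_n:=(1\otimes z)R_n-R_n(g\otimes z)\in\tilde A(n)\otimes H.
\end{gather*}
The common sum lies in $(H\otimes\tilde B)\cap(\tilde A\otimes H)=\tilde A\otimes\tilde B$. Taking homogeneous components gives
\begin{gather}\label{eq:LL}
L_n\in\tilde A\otimes\tilde B(n),\qquad L'_n\in\tilde A(n)\otimes\tilde B.
\end{gather}

Decompose $z=\sum_\chi z_\chi$ into weight vectors in $Y$. By \eqref{eq:conj}, \eqref{eq:LL} and $Y\cap\tilde A=Y(A)$,
\begin{gather*}
L_0r^{-1}=\sum_\chi z_\chi\otimes\big(r_+(\chi)-g\big)\in Y(A)\otimes\C[G].
\end{gather*}
So $z_\chi\in Y(A)$ unless $r_+(\chi)=g$. Thus $Y/Y(A)$ is spanned by vectors of type $+$, while $Y(A)$ is spanned by vectors of type $-$. In particular all degrees of $Y$ lie in the abelian group $N$, so $Y$ is spanned by homogeneous weight vectors, and each of them has a type. This proves 1), and also $Y^-\subseteq Y(A)$.

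Next let $z$ have type $+$ and weight $\chi$. Then
\begin{gather*}
L'_0r^{-1}=\big(1-m(\chi)\big)\otimes z.
\end{gather*}
If $z\in Y^+$, then $m(\chi)\neq1$, and \eqref{eq:LL} gives $z\in\tilde B$. Hence $Y^+\subseteq Y(B)$, and 2) follows from (N2).

Finally take $z=y_j$. Then $L'_n\in\tilde A(n)\otimes\tilde B(n+1)$ for all $n$, so $L_1=L'_0$. On the other hand,
\begin{gather*}
L_1r^{-1}=\theta(y_j\otimes g_j)-(y_j\otimes g_j)\theta=\sum_i\big(x_iy_j-\chi_i(g_j)y_jx_i\big)\otimes y_ig_i^{-1}g_j.
\end{gather*}
By \eqref{eq:opposite} we have $\chi_i(g_j)=\chi_j(g_{x_i})$, so the first factor is $[x_i,y_j]_c$. The second factors are linearly independent, and \eqref{eq:link} follows.

The $x_i$ and $y_i$ with $m(\chi_i)\neq1$ form bases of $Y^-$ and $Y^+$, and the others lie in $Y^0$. Since $g_{x_i}g_{y_i}=m(\chi_i)$ and $\Omega$ is invariant, we obtain 3) and the decomposition of $\Omega$.
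\end{proof}

The space $Y^0$ need not lie in the algebra generated by the legs of $R$. Its elements could a priori act on $Y^\pm$ as odd derivations. The next lemma excludes this by finite-dimensionality.

\begin{Lemma}\label{lm:odd}
Let $r$ be adapted, and let $x\in Y$, $z\in Y^0$ be non-zero homogeneous weight vectors. Then $\chi_z(g_z)=-1$ and $[x,z]_c=0$.
\end{Lemma}

\begin{proof}
As $z$ has both types, \eqref{eq:opposite} gives $\chi_z(g_x)\chi_x(g_z)=1$. For $x=z$, together with (N3), this yields $\chi_z(g_z)=-1$. It also implies $[x,z]_c\in P_{g_xg_z}$. Write
\begin{gather*}
[x,z]_c=\lambda(1-g_xg_z)+x',\qquad x'\in Y_{g_xg_z}.
\end{gather*}
Both summands have weight $\chi_x\chi_z$. If the first were non-zero, then $\chi_x\chi_z=1$. As $x$ and $z$ have a common type, this would give $g_xg_z=r_\pm(\chi_x\chi_z)=1$, a contradiction.

Suppose $x'\neq0$ and put $p=\chi_x(g_x)$. The braiding matrix of $x,x'$ satisfies
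\begin{gather*}
q_{11}=p,\qquad q_{22}=-p,\qquad q_{12}q_{21}=p^2.
\end{gather*}
In particular $x,x'$ are linearly independent, and $p\neq\pm1$ by (N3). Theorem~\ref{thm:hec} applies with $a_{12}=2-\ord(p)$ and $a_{21}=2-\ord(-p)$. The two orders are either equal and divisible by $4$, or they are $k$ and $2k$ with $k\geq3$ odd. In both cases $a_{12}a_{21}\geq4$, which contradicts $\dim\B(Y)<\infty$.
\end{proof}

\subsection{The classification}

\begin{Definition}\label{def:datum}
A \emph{quasitriangular datum} $(G,r,V,W,\omega)$ consists of a finite group $G$, an $R$-matrix $r$ of $\C[G]$, two $G$-modules $V,W$ and a tensor $\omega\in(W\otimes W)^G$, subject to the conditions below. Grade $V$ and $W$ by $r_+$ of the weight, and $V^*$ by $r_-$ of the weight. We require:
\begin{enumerate}\itemsep=0pt
\item[1)] $\dim\B(V)<\infty$, and $m(\chi)\neq1$ for all weights $\chi$ of $V$,
\item[2)] $m(\chi)=1$ and $b(\chi,\chi)=-1$ for all weights $\chi$ of $W$.
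\end{enumerate}
Let $u(G,r,V,W)$ be the quotient of $T(V^*\oplus W\oplus V)\#\C[G]$ by the relations of $\B(V^*)$ and $\B(V)$ and by
\begin{gather*}
[x,y]_c=\langle x,y\rangle(1-g_xg_y),\qquad[v,w]_c=0,
\end{gather*}
for homogeneous $x\in V^*$, $y\in V$, $w\in W$ and $v\in V^*\oplus W\oplus V$.
\end{Definition}

By \eqref{eq:opposite} the displayed relations are skew-primitive, so $u(G,r,V,W)$ is a Hopf algebra. The braiding matrix of $V^*$ is that of the inverse braiding of $V$, and $\B(W)$ is a quantum exterior algebra. The relations show that the multiplication
\begin{gather}\label{eq:pbw}
\B(V^*)\otimes\B(W)\otimes\C[G]\otimes\B(V)\longrightarrow u(G,r,V,W)
\end{gather}
is surjective, and the same holds with the factors in reverse order. By (N2) and (N3), the left hand side has dimension $|G|\dim\B(V^*\oplus W\oplus V)=|G|\,2^{\dim W}(\dim\B(V))^2$.

\begin{Lemma}\label{lm:presentation}
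If $r$ is adapted to $H$, then $H\cong u(G,r,Y^+,Y^0)$, where $Y^-$ is identified with $(Y^+)^*$ by the pairing.
\end{Lemma}

\begin{proof}
Write $\operatorname{gr}H=\mathcal R\#\C[G]$. The iterated coproduct embeds $\mathcal R(n)$ into $Y^{\otimes n}$ and preserves $G$-degrees, so $\mathcal R$ is graded by $N$. Theorem~\ref{thm:ang}, applied to $\mathcal R\#\C[N]$, gives $\mathcal R=\B(Y)$. Hence $H$ is generated by $G$ and $Y$, and $\dim H=|G|\dim\B(Y)$. By Definition~\ref{def:adapted} and Lemma~\ref{lm:odd} there is a Hopf algebra surjection $u(G,r,Y^+,Y^0)\to H$. It is bijective by the dimension bound from \eqref{eq:pbw}.
\end{proof}

\begin{Lemma}\label{lm:construct}
For every quasitriangular datum the map \eqref{eq:pbw} is bijective. The Hopf algebra $u(G,r,V,W)$ is pointed with group $G$, and $r$ is adapted to it with $(Y^-,Y^0,Y^+)=(V^*,W,V)$. It has an $R$-matrix with $R_0=r$ and $\Omega=\Omega_r+\omega$.
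\end{Lemma}

\begin{proof}
The second sentence follows from the first. The algebra is generated by $G$ and by skew-primitive elements, so it is pointed with group $G$. The inequality $\dim H\geq|G|\dim\B(Y)$ then forces $Y=V^*\oplus W\oplus V$.

For the remaining claims put $U=V\oplus W$ and $W'=W\oplus W^*$. Choose a basis of $U$ consisting of weight vectors from $V$ and $W$, with weights $\chi_i$. Let $x_i$ be the dual basis of $U^*$, graded by $r_-$.

\emph{Step 1: the algebra $u(N,r,V,W')$.} Let $D$ be the Drinfeld double of $A=\B(U^*)\#\C[N]$. Its canonical $R$-matrix has legs $A$ and $B=A^{*\rm cop}$, and $D=B\otimes A$ as a coalgebra. The simple $A$-modules are one-dimensional, so $B$ and $D$ are pointed, and the results above apply to $D$.

The term of degree zero is the canonical element $r^D\in\C[N]\otimes\C[\hat N]$, with support $G(D)=N\times\hat N$. Write the characters of this group as pairs $(\chi,n)\in\hat N\times N$. Then
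\begin{gather*}
r^D_+(\chi,n)=\chi,\qquad r^D_-(\chi,n)=n^{-1}.
\end{gather*}
By Lemma~\ref{lm:R1}, $Y(A)$ has type $-$, so $x_i$ has weight $(\chi_i^{-1},r_-(\chi_i))$. The corresponding basis vector $y_i\in Y(B)$ has the inverse weight and has degree $\chi_i\in\hat N$.

Thus $\psi\in\hat N$ and $r_+(\psi)\in N$ both act on $x_i$ by $b(\psi,\chi_i)^{-1}$ and on $y_i$ by $b(\psi,\chi_i)$. Therefore
\begin{gather*}
C:=\big\{\psi^{-1}r_+(\psi)\mid\psi\in\hat N\big\}
\end{gather*}
is a central subgroup of $D$, and $G(D)=N\times C$. The $y_i$ have the braiding matrix $b(\chi_i,\chi_j)$ of $U$, so $D=\B(U^*)\otimes\C[N\times C]\otimes\B(U)$. Setting the elements of $C$ equal to $1$ gives a quasitriangular Hopf algebra
\begin{gather*}
\bar D=\B(U^*)\otimes\C[N]\otimes\B(U).
\end{gather*}
In $\bar D$ the vector $y_i$ has degree $r_+(\chi_i)$, and we identify the $y_i$ with the chosen basis of $U$.

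By \eqref{eq:link} and (N2), $\bar D$ satisfies the relations of $u(N,r,V,W')$. By \eqref{eq:pbw} it is isomorphic to this algebra, and \eqref{eq:pbw} is bijective for it. The image of $r^D$ is $r$. By Lemma~\ref{lm:R1}(c), the $R$-matrix $\bar R$ of $\bar D$ has $\bar R_0=r$ and $\Omega=\sum x_i\otimes y_i$.

\emph{Step 2: from $N$ to $G$.} The defining relations are $G$-stable. So $G$ acts on $\bar D$ by Hopf algebra automorphisms, extending the conjugation by $N$. The space $\bar D\otimes_{\C[N]}\C[G]$ is an algebra under
\begin{gather*}
(a\otimes g)(a'\otimes g')=a(g\cdot a')\otimes gg',
\end{gather*}
and it satisfies the relations of $u(G,r,V,W')$. Hence \eqref{eq:pbw} is bijective for $u(G,r,V,W')$, and this algebra contains $\bar D$. Both $r$ and $\sum x_i\otimes y_i$ are $G$-invariant. By Lemma~\ref{lm:R1}(b), applied in $\bar D$, so is $\bar R$. Therefore $\bar R$ is an $R$-matrix of $u(G,r,V,W')$.

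\emph{Step 3: from $W'$ to $W$.} The inclusion $W\subseteq W'$ induces a map $u(G,r,V,W)\to u(G,r,V,W')$. It shows that \eqref{eq:pbw} is injective for $u(G,r,V,W)$ as well.

In the other direction, consider the $G$-linear map $W'\to W$ that is the identity on $W$ and sends $\xi\in W^*$ to $(\id\otimes\xi)(\omega)$. It respects the relations and induces a Hopf algebra surjection $u(G,r,V,W')\to u(G,r,V,W)$. This surjection is graded on $\B(U^*)\#\C[G]$ and on $\B(U)\#\C[G]$, and it sends $\sum x_i\otimes y_i$ to $\Omega_r+\omega$. By Lemma~\ref{lm:R1}(c), the image of $\bar R$ is the required $R$-matrix.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{thm:main}
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Let $H$ be any finite-dimensional pointed Hopf algebra, with group $G$. Then $R\mapsto(r,\omega)$ is a bijection
\begin{gather*}
\{\text{$R$-matrices of }H\}\ \stackrel{\sim}{\longrightarrow}\coprod_{r\text{ adapted to }H}\big(Y^0\otimes Y^0\big)^G,
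\end{gather*}
where $Y^0$ depends on $r$.
\item[$(b)$] The assignment $(H,R)\mapsto(G,r,Y^+,Y^0,\omega)$ is a bijection between isomorphism classes of finite-dimensional quasitriangular pointed Hopf algebras and isomorphism classes of quasitriangular data. The Hopf algebra belonging to $(G,r,V,W,\omega)$ is $u(G,r,V,W)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The map in (a) is well defined by Theorem~\ref{thm:necessary}, injective by Lemma~\ref{lm:R1}(b), and surjective by Lemmas~\ref{lm:presentation} and~\ref{lm:construct}. The datum in (b) is canonically attached to $(H,R)$. It determines $(H,R)$ up to isomorphism by Lemma~\ref{lm:presentation} and (a), and every datum occurs by Lemma~\ref{lm:construct}.
\end{proof}

\begin{Corollary}
The $R$-matrices of a finite-dimensional pointed Hopf algebra are parametrized by a finite disjoint union of vector spaces. If there is at least one, then the infinitesimal braiding is diagonal, and the algebra is generated by grouplike and skew-primitive elements, whether or not $G$ is abelian.
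\end{Corollary}

\section{Explicit calculation for quantum groups}\label{sec:explicit}

\subsection{Diagonal Nichols algebras}

Let $H$ be pointed with abelian group $G$. Suppose that $Y$ has a basis $x_i,y_i$ $(i\in I)$, where $y_i$ has degree $g_i$ and weight $\chi_i\in\hat G$, and $x_i$ has degree $h_i$ and weight $\chi_i^{-1}$. Suppose that each of the two families generates its Nichols algebra, and that
\begin{gather*}
q_{ij}:=\chi_j(g_i)=\chi_i(h_j),\qquad[x_i,y_j]_c=\delta_{ij}(1-g_ih_i),\qquad g_ih_i\neq1.
\end{gather*}

\begin{Theorem}\label{thm:diagonal}
The $R$-matrices of $H$ correspond bijectively to the pairs $(\epsilon,b)$ of the following kind. The map $\epsilon\colon I\to\{\pm\}$ satisfies $\epsilon_i=\epsilon_j$ whenever $q_{ij}q_{ji}\neq1$, and $b$ is a bicharacter on $\hat G$ such that for all $i\in I$ and $\psi\in\hat G$
\begin{gather*}
\big(b(\chi_i,\psi),b(\psi,\chi_i)\big)=\begin{cases}\big(\psi(g_i),\psi(h_i)\big),&\epsilon_i=+,\\ \big(\psi(h_i)^{-1},\psi(g_i)^{-1}\big),&\epsilon_i=-.\end{cases}
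\end{gather*}
\end{Theorem}

\begin{proof}
Let $r$ be adapted. A common type of $x_i$ and $y_i$ would give $g_ih_i=r_\pm(\chi_i\chi_i^{-1})=1$. So $Y^0=0$, and $y_i$ has a unique type $\epsilon_i$, while $x_i$ has type $-\epsilon_i$. This is precisely the condition on $b$. The condition on $\epsilon$ follows from \eqref{eq:opposite}.

Conversely, given $(\epsilon,b)$, condition 1) of Definition~\ref{def:adapted} holds with $Y^0=0$. By (N2) and the given relations, two generators whose indices have different signs have trivial double braiding and vanishing braided commutator. This gives 2). It also gives 3), because $[y_i,x_j]_c$ is a non-zero multiple of $[x_j,y_i]_c$. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

It remains to solve for $b$. Replacing $(g_i,h_i)$ by $(h_i^{-1},g_i^{-1})$ where $\epsilon_i=-$, we may assume that all signs are $+$ in these equations. Extend $\chi_i,g_i,h_i$ to homomorphisms $\alpha\mapsto\chi_\alpha,g_\alpha,h_\alpha$ on $\Z^I$. Let $X=\{\chi_\alpha\}\subseteq\hat G$, and let $Z=X^\perp$ be the group of central grouplike elements, so that $\hat G/X=\hat Z$.

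\begin{Lemma}\label{lm:extend}
A bicharacter with $b(\chi_\alpha,\psi)=\psi(g_\alpha)$ and $b(\psi,\chi_\alpha)=\psi(h_\alpha)$ exists if and only if
\begin{gather}\label{eq:obstruction}
\psi'(g_\alpha)=\psi(h_\beta)\qquad\text{whenever }\psi^n=\chi_\alpha\text{ and }\psi'^{\,n}=\chi_\beta\text{ for some }n\geq0.
\end{gather}
The solutions then form a torsor over the bicharacters on $\hat Z$. If $Z$ is cyclic and $g_\alpha=h_\alpha$ for all $\alpha$, then it suffices to check $n=0,1$, and all solutions are symmetric.
\end{Lemma}

\begin{proof}
If $b$ exists, both sides of \eqref{eq:obstruction} equal $b(\psi,\psi')^n$. The torsor statement is clear.

Conversely, the cases $n=0,1$ say that $b$ is consistently defined on $X\times\hat G$ and $\hat G\times X$. Write $\hat G/X=\bigoplus_k\Z/n_k\Z$, lift the generators to $\psi_k\in\hat G$, and choose $\beta_k$ with $\psi_k^{n_k}=\chi_{\beta_k}$. Extending $b$ amounts to choosing numbers $\zeta_{kl}=b(\psi_k,\psi_l)$ with
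\begin{gather*}
\zeta_{kl}^{n_k}=\psi_l(g_{\beta_k}),\qquad\zeta_{kl}^{n_l}=\psi_k(h_{\beta_l}).
\end{gather*}
Put $n=\operatorname{lcm}(n_k,n_l)$. These two equations are solvable in $\C^\times$ if and only if $\psi_l(g_{\beta_k})^{n/n_k}=\psi_k(h_{\beta_l})^{n/n_l}$, which is an instance of \eqref{eq:obstruction}. Under the last hypothesis there is a single unknown $\zeta_{11}$ and its two equations coincide. The resulting $b$ is symmetric on generators.
\end{proof}

\subsection{All $R$-matrices for every $\g$}

Let $H=u_q(\g,\Lambda,\Lambda')$ be as in Section~\ref{sec:uq}. Here $g_\alpha=h_\alpha=K_\alpha$ and $Z=\Cent_\Lambda(\Lambda_R)/\Lambda'$, and $\chi_\alpha=1$ if and only if $\alpha\in\Lambda_0=\Cent_{\Lambda_R}(\Lambda)$. We single out two cases:
\begin{enumerate}\itemsep=0pt
\item[(A)] $\g=A_1$, $\ell=4$, $\Lambda'=2\Lambda_R$,
\item[(D)] $\g=D_{2n}$, $\Lambda=\Lambda_W$, $\Lambda'=\ell\Lambda_R$.
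\end{enumerate}

\begin{Theorem}\label{thm:uq}
The Hopf algebra $u_q(\g,\Lambda,\Lambda')$ is quasitriangular if and only if $\Lambda_0\subseteq\Lambda'$. Assume this.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] In case {\rm(A)} the $R$-matrices are parametrized by $\C^4$ for $\Lambda=\Lambda_R$, and by $\C^2$ for $\Lambda=\Lambda_W$.
\item[$(b)$] Outside case {\rm(A)}, each $R$-matrix is either of Lusztig's form $R_0\bar\Theta$ or the reverse of one of this form, and never both.
\item[$(c)$] In case {\rm(D)} there are exactly $32$ $R$-matrices. Outside {\rm(A)} and {\rm(D)}, the group $Z$ is cyclic, there are exactly $2|Z|$ $R$-matrices, and $b$ is symmetric for all of them.
\end{enumerate}
\end{Theorem}

\begin{proof}
For adjacent simple roots, $q_{ij}q_{ji}=q^{-2\max(d_{\alpha_i},d_{\alpha_j})}\neq1$. If $K_{\alpha_i}^2=1$, then $q^{2(\alpha_i,\alpha_j)}=1$ for all $j$. So the rank is one and $\ell=4$. Then $2\Lambda_R\subseteq\Lambda'\subseteq\Cent_\Lambda(\Lambda_R)=2\Lambda_R$, and we are in case (A).

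In case (A) we have $\Lambda_0\subseteq\Lambda'$, and $\hat G$ is generated by $\chi=\chi_{\alpha_1}$, of order $2$ or $4$ respectively. If $r$ is adapted, then $y_1$ has a type, which forces $b(\chi,\chi)=-1$ and so determines $r$. For this $r$ we have $r_\pm(\chi^{\pm1})=K_{\alpha_1}$ for all choices of signs, so $Y=Y^0$ and $r$ is adapted. The space $(Y\otimes Y)^G$ has dimension $4$ or $2$ respectively. This proves (a).

In all other cases Theorem~\ref{thm:diagonal} applies, and $\epsilon$ is constant. Reversal replaces $r$ by $r_{21}^{-1}$. It therefore exchanges $r_+$ and $r_-$ and changes the sign $\epsilon$. For $\epsilon=+$ the condition on $b$ is
\begin{gather}\label{eq:b}
b(\chi_\alpha,\psi)=\psi(K_\alpha)=b(\psi,\chi_\alpha),\qquad\alpha\in\Lambda_R,\ \psi\in\hat G.
\end{gather}
M\"uller's criterion \cite[Theorem~8.11]{Mue98}, restated in \cite[Theorem~2.2]{LO17}, says after Fourier transform that $r\bar\Theta$ is an $R$-matrix if and only if $r$ is an $R$-matrix of $\C[G]$ satisfying \eqref{eq:b}. The term of degree zero of $r\bar\Theta$ is $r$, by Lemma~\ref{lm:R1}(c). So these are all $R$-matrices with $\epsilon=+$, which proves (b).

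In \eqref{eq:obstruction}, the case $n=1$ always holds, and the case $n=0$ means $\Lambda_0\subseteq\Lambda'$. So this inclusion is necessary, and we assume it from now on. Then $Z$ is a quotient of $Z_0:=\Cent_\Lambda(\Lambda_R)/\Lambda_0$. The form $q^{(\cdot,\cdot)}$ pairs $\Lambda/\Cent_\Lambda(\Lambda_R)$ perfectly with $\Lambda_R/\Lambda_0$, whence $|Z_0|=|\Lambda/\Lambda_R|$.

If $\g$ is not simply laced, this order is at most $2$. If $\g$ is simply laced, then
\begin{gather*}
\ell\Lambda_R\subseteq\Lambda_0\subseteq\Cent_\Lambda(\Lambda_R)\subseteq\ell\Lambda_W,
\end{gather*}
so $Z$ is a subquotient of $\Lambda_W/\Lambda_R$. Hence $Z$ is cyclic unless $\g=D_{2n}$ and $|Z|=4$. The latter forces $\Lambda=\Lambda_W$ and $\Lambda'=\Lambda_0=\ell\Lambda_R$, which is case (D).

For cyclic $Z$, Lemma~\ref{lm:extend} gives $|Z|$ solutions of \eqref{eq:b}, all symmetric. In case (D), the form $q^{(\cdot,\cdot)}$ identifies $\hat G$ with $G=\Lambda_W/\ell\Lambda_R$ and is itself a solution. As $Z\cong\Z_2\times\Z_2$, there are $16$ solutions. Counting both signs proves (c).
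\end{proof}

\section{Factorizability}\label{sec:fact}

A module is \emph{transparent} if its double braiding with every module is the identity. The $R$-matrix is \emph{factorizable} if $\varphi\mapsto(\id\otimes\varphi)(R_{21}R)$ is a bijection $H^*\to H$. By Shimizu \cite{Shi19}, this holds if and only if every transparent module is a direct sum of trivial modules.

\subsection{Transparent objects}

Let $(H,R)$ belong to the datum $(G,r,V,W,\omega)$. Let $W_\omega\subseteq W$ be the submodule spanned by the legs of $\omega-\omega_{21}$.

The normal subgroup $M=m(\hat N)$ acts trivially on $W$, because $\chi(m(\psi))=\psi(m(\chi))$. It contains $g_xg_y$ whenever $x\in V^*$ and $y\in V$ are weight vectors with $\langle x,y\rangle\neq0$. So sending $V$, $V^*$, $W_\omega$ to $0$ and $M$ to $1$ defines a Hopf algebra quotient
\begin{gather*}
\pi\colon H\longrightarrow\bar H:=\B(W/W_\omega)\#\C[G/M].
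\end{gather*}

\begin{Theorem}\label{thm:transparent}
An $H$-module is transparent if and only if it factors through $\bar H$.
\end{Theorem}

\begin{proof}
Grade the vector space $H$ by the total degree in \eqref{eq:pbw}. We have $A\subseteq\B(V^*\oplus W)\#\C[G]$ and $B\subseteq\B(W\oplus V)\#\C[G]$, so $A(k)B(n)$ is homogeneous of degree $k+n$. Hence the component of $Q:=R_{21}R$ whose second leg has degree $d$ is
\begin{gather*}
Q_d=\sum_{k+n=d}(R_k)_{21}R_n.
\end{gather*}
In particular $Q_0=r_{21}r$ and $Q_1=(\theta_{21}+r_{21}\theta r_{21}^{-1})Q_0$. By \eqref{eq:conj},
\begin{gather*}
r_{21}\big(x_i\otimes y_ig_i^{-1}\big)r_{21}^{-1}=b(\chi_i,\chi_i)^{-1}\,x_ig_i\otimes y_i\,m(\chi_i)^{-1}.
\end{gather*}
For $x_i,y_i\in W$ this equals $-\kappa(x_i)\otimes y_i$, where $\kappa(w):=wg_w^{-1}$. Therefore
\begin{gather}\label{eq:Q1}
Q_1Q_0^{-1}=\sum_{y_i\in V}\Big(y_ig_i^{-1}\otimes x_i+b(\chi_i,\chi_i)^{-1}x_ig_i\otimes y_i\,m(\chi_i)^{-1}\Big)+(\kappa\otimes\id)(\omega_{21}-\omega).
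\end{gather}

Testing against the regular module, a representation $\sigma$ is transparent if and only if $(\sigma\otimes\id)Q=1$. In that case $(\sigma\otimes\id)Q_0=1$, so $M$ acts trivially. Also $(\sigma\otimes\id)Q_1=0$. The second legs in \eqref{eq:Q1} are independent, so $V$, $V^*$ and $W_\omega$ act by zero. Thus $\sigma$ factors through $\bar H$.

For the converse we show $(\pi\otimes\id)Q=1$. The map $\pi$ is graded on $A$ and on $B$, so $(\pi\otimes\id)Q_d\in\bar H(d)\otimes H$. By the formulas above, this element is $1$ for $d=0$ and $0$ for $d=1$. Since $R=R_{21}^{-1}Q$, the elements $(\pi\otimes\id)R$ and $(\pi\otimes\id)R_{21}^{-1}$ agree in degrees $0$ and $1$ of the first leg. Both come from $R$-matrices, so both define algebra maps $\bar H^*\to H$. By (N1), $\bar H^*$ is generated in degrees $0$ and $1$. Hence the two elements are equal.
\end{proof}

\begin{Corollary}\label{cor:fact}
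An $R$-matrix of a pointed Hopf algebra is factorizable if and only if its term $r$ is factorizable for $\C[G]$. Finite-dimensional factorizable pointed Hopf algebras are classified by the triples $(G,b,V)$, where
\begin{enumerate}\itemsep=0pt
\item[$1)$] $G$ is a finite abelian group,
\item[$2)$] $b$ is a bicharacter on $\hat G$ such that $b(\chi,\psi)b(\psi,\chi)$ is non-degenerate,
\item[$3)$] $V$ is a $G$-module whose Nichols algebra for the braiding $b$ is finite-dimensional.
\end{enumerate}
\end{Corollary}

\begin{proof}
Factorizability means $\bar H=\C$, which implies $M=G$. The equality $M=G$ says that $N=G$ and $m$ is bijective, that is, $r$ is factorizable. Conversely, if it holds, then $m(\chi)=1$ only for $\chi=1$. The trivial weight cannot occur in $W$, nor in $V$ by (N3). So $W=0$ and $\bar H=\C$, and the condition on the weights of $V$ is automatic.
\end{proof}

Factorizable Hopf algebras are minimal, so their description as quotients of doubles can also be reached from \cite{Mas09} and Theorem~\ref{thm:ang}.

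\subsection{Factorizable $R$-matrices for every $\g$}

Outside case (A) we have $W=0$. So the transparent modules of $u_q(\g,\Lambda,\Lambda')$ are the direct sums of characters in the radical of $b(\chi,\psi)b(\psi,\chi)$.

\begin{Theorem}\label{thm:uqfact}
Assume $\Lambda_0\subseteq\Lambda'$. In case {\rm(A)} no $R$-matrix is factorizable. In case {\rm(D)} exactly $16$ are factorizable for odd $\ell$, and none for even $\ell$. In all other cases exactly $2\phi$ are factorizable, with $\phi$ as in \eqref{eq:phi}.
\end{Theorem}

\begin{proof}
In case (A) we have $W\neq0$. Otherwise, since reversal preserves factorizability, it suffices to count the solutions of \eqref{eq:b} for which $m$ is bijective. For every solution, $m(\chi_\alpha)=K_\alpha^2$.

\emph{Case} (D). If $\ell$ is even, then $\alpha=\frac\ell2\alpha_1$ satisfies $\chi_\alpha\neq1$ and $m(\chi_\alpha)=1$. If $\ell$ is odd, then $\hat G=X\times\hat Z$, where $X\cong\Lambda_R/\ell\Lambda_R$ has odd order and $\hat Z\cong\mathbb F_2^2$. The map $m$ is injective on $X$. On $\hat Z$ the form $b(v,w)=(-1)^{v^TJw}$ is given by an arbitrary $2\times2$ matrix $J$ over $\mathbb F_2$. Its symmetrization is non-degenerate if and only if $J_{12}\neq J_{21}$. This holds for $8$ of the $16$ matrices.

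\emph{The other cases.} Here $b$ is symmetric, so $m(\psi)=r_+(\psi)^2$. Thus $m$ is bijective if and only if $|G|$ is odd and $r_+$ is injective. Since $r_+(\chi_\alpha)=K_\alpha$, injectivity on $X$ means $\Lambda'\cap\Lambda_R=\Lambda_0$. Assume that $|G|$ is odd and that this equality holds.

Let $G_R\cong X$ be the image of $\Lambda_R$ in $G$. The group $G/G_R$ has order $|Z|$. It is a subquotient of $\Lambda_W/\Lambda_R$ of odd order, hence cyclic. By \eqref{eq:b} we have $\ker r_+\subseteq G_R^\perp$ and $r_+(G_R^\perp)\subseteq Z$. For each prime $p$ dividing $|Z|$, choose $\psi_p$ of order $p$ in the cyclic group $G_R^\perp$. Then $r_+$ is injective if and only if $r_+(\psi_p)\neq1$ for all $p$.

If $p$ divides $[G:G_RZ]=[\Lambda:\Lambda_R+\Cent_\Lambda(\Lambda_R)]$, then $\psi_p\in Z^\perp=X$, and $r_+(\psi_p)\neq1$ automatically. Otherwise $p\in\mathcal P$, and $\psi_p|_Z$ has order $p$.

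By Lemma~\ref{lm:extend}, passing from one solution to another multiplies $r_+(\psi)$ by $s(\psi|_Z)$, where $s\in\operatorname{Hom}(\hat Z,Z)$ is arbitrary. As $Z$ is cyclic, the tuple $(r_+(\psi_p))_{p\in\mathcal P}$ is therefore equidistributed over the product of the $p$-torsion subgroups of $Z$. So exactly $|Z|\prod_{p\in\mathcal P}(1-1/p)$ solutions are factorizable.
\end{proof}

\begin{Remark}\label{rem:D}
In case (D) with odd $\ell$, six of the eight matrices $J$ have rank one. They are the solutions with $\Lambda_1\neq\Lambda_2$ in \cite{LO17}. The other two,
\begin{gather*}
J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\end{gather*}
are invertible, so they have $\Lambda_1=\Lambda_2=\Lambda_W$ in the notation of that paper. They are excluded in \cite[Section~5.3]{LO17} on the grounds that a non-symmetric pairing on $\Z_2\times\Z_2$ is antisymmetric. However, for pairings with values $\pm1$, antisymmetry is the same as symmetry.
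\end{Remark}

\section{Ribbon structures}\label{sec:ribbon}

Let $\mathsf u=S(R^{(2)})R^{(1)}$ be the Drinfeld element. It satisfies $S^2=\Ad\mathsf u$, and $\gamma:=\mathsf uS(\mathsf u)^{-1}$ is grouplike. By Kauffman and Radford \cite{KR93}, the ribbon elements are exactly the $l^{-1}\mathsf u$, where $l$ is grouplike with $l^2=\gamma$ and $S^2=\Ad l$.

\begin{Theorem}\label{thm:ribbon}
Let $(H,R)$ belong to $(G,r,V,W,\omega)$, and let $\delta$ be the weight of the top degree of $\B(V)$. The ribbon elements are exactly the $l^{-1}\mathsf u$, where $l$ is central in $G$, satisfies $l^2=m(\delta)$, and acts on each weight space $V_\chi$ and $W_\chi$ by $b(\chi,\chi)^{-1}$.
\end{Theorem}

\begin{proof}
We have $S^2=\id$ on $G$, and $S^2(x)=g_x^{-1}xg_x$ for homogeneous $x\in Y$. So $S^2=\Ad l$ is equivalent to the stated centrality and action of $l$, the condition on $V^*$ being dual to the one on $V$. It remains to prove $\gamma=m(\delta)$.

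Let $V^*\oplus W$ act by zero on the regular $G$-module, and induce from $\B(V^*\oplus W)\#\C[G]$ to $H$. The result is $\B(V)\otimes\C[G]$, and $W$ acts on it by zero. Let $t$ span the top degree of $\B(V)$, with $S^2(t)=\lambda t$. Let $\xi\in1\otimes\C[G]$ have weight $\psi$.

The spaces $A(n)$ with $n>0$ annihilate $\xi$, so only $r$ contributes to $\mathsf u\xi$. Hence
\begin{gather*}
\mathsf u\,t\xi=S^2(t)\,\mathsf u\xi=\lambda\,b(\psi,\psi)^{-1}\,t\xi.
\end{gather*}
The spaces $B(n)$ with $n>0$ annihilate $t\xi$, and $S(\mathsf u)=R^{(1)}S(R^{(2)})$. Hence
\begin{gather*}
S(\mathsf u)\,t\xi=b(\delta\psi,\delta\psi)^{-1}\,t\xi.
\end{gather*}
So $\gamma$ acts on $t\xi$ by $\lambda\,b(\delta,\delta)\,b(\delta,\psi)b(\psi,\delta)$. Up to a factor independent of $\psi$, this is the action of $m(\delta)$. Since $t\otimes\C[G]$ is a faithful $\C[G]$-module, the grouplike elements $\gamma$ and $m(\delta)$ are proportional, hence equal.
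\end{proof}

Corollary~\ref{cor:fact} and Theorem~\ref{thm:ribbon} together list all factorizable ribbon pointed Hopf algebras. For small quantum groups, the next corollary completes the table of the introduction. The ribbon element $K_{\nu_0}^{-1}\mathsf u$ for Lusztig's ansatz was found in \cite{Mue98,LO17}.

\begin{Corollary}
For every $R$-matrix of $u_q(\g,\Lambda,\Lambda')$, the number of ribbon elements is $|\{z\in Z\mid z^2=1\}|$.
\end{Corollary}

\begin{proof}
In case (A) we have $Z=1$ and $V=0$, and the only solution is $l=K_{\alpha_1}$. Otherwise we may assume $\epsilon=+$, since reversal inverts ribbon elements. Then $m(\delta)=K_{\nu_0}^2$.

Let $2\rho$ be the sum of the positive roots. The simple reflection $s_i$ changes $\nu_0+2\rho=\sum_{\alpha>0}\ell_\alpha\alpha$ by $-2\ell_{\alpha_i}\alpha_i$. So $(\nu_0+2\rho,\alpha_i)=2\ell_{\alpha_i}d_{\alpha_i}\in\ell\Z$. Thus $K_{\nu_0}$ acts on $E_i$ by $q^{-2d_{\alpha_i}}=b(\chi_{\alpha_i},\chi_{\alpha_i})^{-1}$. The solutions are therefore $l=K_{\nu_0}z$ with $z\in Z$ and $z^2=1$.
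\end{proof}

\section{Open questions}

\begin{Question}
Theorem~{\rm\ref{thm:main}} is a classification up to isomorphism of quasitriangular Hopf algebras. Which data give equivalent braided tensor categories? For small quantum groups this was also asked in {\rm\cite{LN15}}, and we do not settle it here.
\end{Question}

\begin{Question}
Can all braidings on the representation categories of the quasi-Hopf algebras in {\rm\cite{GLO18,Neg23}} be found in a similar way? The Hopf subalgebras spanned by the legs of $R$ would need a categorical replacement.
\end{Question}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{AEG01} Andruskiewitsch N., Etingof P., Gelaki S., Triangular Hopf algebras with the Chevalley property, \emph{Michigan Math. J.} \textbf{49} (2001), 277--298.

\bibitem{Ang13} Angiono I., On Nichols algebras of diagonal type, \emph{J. Reine Angew. Math.} \textbf{683} (2013), 189--251.

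\bibitem{BN17} Bontea C.-G., Nikshych D., Pointed braided tensor categories, arXiv:1701.00510.

\bibitem{Dav97} Davydov A., Quasitriangular structures on cocommutative Hopf algebras, arXiv:q-alg/9706007.

\bibitem{GLO18} Gainutdinov A.M., Lentner S., Ohrmann T., Modularization of small quantum groups, arXiv:1809.02116.

\bibitem{Gel99} Gelaki S., Some properties and examples of triangular pointed Hopf algebras, \emph{Math. Res. Lett.} \textbf{6} (1999), 563--572.

\bibitem{GW98} Gelaki S., Westreich S., On the quasitriangularity of $U_q(\mathfrak{sl}_n)'$, \emph{J. London Math. Soc.} \textbf{57} (1998), 105--125.

\bibitem{Hec06} Heckenberger I., The Weyl groupoid of a Nichols algebra of diagonal type, \emph{Invent. Math.} \textbf{164} (2006), 175--188.

\bibitem{HS20} Heckenberger I., Schneider H.-J., Hopf algebras and root systems, \emph{Mathematical Surveys and Monographs}, Vol.~247, Amer. Math. Soc., 2020.

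\bibitem{KR93} Kauffman L.H., Radford D.E., A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra, \emph{J. Algebra} \textbf{159} (1993), 98--114.

\bibitem{LW20} Laugwitz R., Walton C., Constructing non-semisimple modular categories with relative monoidal centers, arXiv:2010.11872.

\bibitem{Len14} Lentner S., A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity, \emph{Commun. Contemp. Math.} \textbf{18} (2016), 1550040.

\bibitem{LN15} Lentner S., Nett D., New $R$-matrices for small quantum groups, \emph{Algebr. Represent. Theory} \textbf{18} (2015), 1649--1673, arXiv:1409.5824.

\bibitem{LO17} Lentner S., Ohrmann T., Factorizable $R$-matrices for small quantum groups, \emph{SIGMA} \textbf{13} (2017), 076, arXiv:1612.07960.

\bibitem{Lus93} Lusztig G., Introduction to quantum groups, Birkh\"auser, 1993.

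\bibitem{Maj99} Majid S., Double-bosonization of braided groups and the construction of $U_q(\g)$, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{125} (1999), 151--192.

\bibitem{Mas09} Masuoka A., On minimal quasitriangular pointed Hopf algebras, \emph{J. Math. Sci. Univ. Tokyo} \textbf{16} (2009), 545--576, arXiv:0911.2282.

\bibitem{Mue98} M\"uller E., Some topics on Frobenius--Lusztig kernels, I and II, \emph{J. Algebra} \textbf{206} (1998), 624--658 and 659--681.

\bibitem{Neg23} Negron C., Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1, arXiv:2311.13797.

\bibitem{Nen04} Nenciu A., Quasitriangular pointed Hopf algebras constructed by Ore extensions, \emph{Algebr. Represent. Theory} \textbf{7} (2004), 159--172.

\bibitem{PVO99} Panaite F., Van Oystaeyen F., Quasitriangular structures for some pointed Hopf algebras of dimension $2^n$, \emph{Comm. Algebra} \textbf{27} (1999), 4929--4942.

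\bibitem{Rad93} Radford D.E., Minimal quasitriangular Hopf algebras, \emph{J. Algebra} \textbf{157} (1993), 285--315.

\bibitem{Shi19} Shimizu K., Non-degeneracy conditions for braided finite tensor categories, \emph{Adv. Math.} \textbf{355} (2019), 106778.

\end{thebibliography}

\end{document}
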